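\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\smin}{s_{\min}}
\newcommand{\op}{\mathrm{op}}

\title{The Fragility of Ridgeless Regression:\\
A Short Proof of the $n\log n$ Right Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ridgeless regression can be accurate on a typical sample and still fail far more often than ridge regression. Zhu and Lu recently made this precise. When $p/n\to\gamma\ne1$, the risk exceeds its limit by a fixed amount with probability $\exp\{-(|1-\gamma|/2+o(1))\,n\log n\}$. Their proof splits the spectrum at a shrinking cutoff and estimates every small eigenvalue by covering a Grassmannian.

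We give a short proof that neither splits the spectrum nor counts eigenvalues. The upper bound compares the design with the nearest typical matrix, through a one-line identity for the pseudoinverse. The lower bound is a birthday argument for two columns. We obtain the full theorem, with explicit error terms and without the assumption that the entry density is bounded below near zero. We also deduce the Gaussian left-tail theorem of Zhu and Lu from the Wishart large deviation principle by a single translation of the eigenvalues.
\end{abstract}

\section{Introduction}

The prediction risk of minimum-norm least squares has a deterministic limit $r_\star$ when the dimension $p$ and the sample size $n$ grow with $p/n\to\gamma\neq1$ \citep{hastie2022}. This limit describes the typical training set. A user who fits the model once also needs to know the chance of drawing a much worse one.

\citet{zhu2026} determined this chance. Their main result, Theorem~2 of their paper, states that for a broad class of designs with independent entries, the ridgeless risk $R_n$ satisfies
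\begin{equation}\label{eq:main}
 \lim_{n\to\infty}\frac1{n\log n}\log\PP(R_n>r_\star+\delta)=-\frac{|1-\gamma|}{2}
 \qquad\text{for every }\delta>0.
\end{equation}
With a fixed ridge penalty, the corresponding probability is at most $e^{-cn^2}$. The exponent in \eqref{eq:main} is the cost of moving one eigenvalue of the sample covariance matrix down to order $1/n$. Most of their proof is spent showing that many moderately small eigenvalues cannot raise the risk more cheaply. They bound the lower tail of the $k$-th eigenvalue for every $k$, combine these bounds by a weighted pigeonhole argument, and treat the rest of the spectrum separately. We ask:

\medskip
\noindent\textit{Can one see directly that a large risk forces the smallest eigenvalue down to order about $1/n$, without estimating the other eigenvalues?}
\medskip

The single-eigenvalue picture appeared earlier in work of \citet{texier2013}, who derived it by a Coulomb gas calculation for the inverse trace of a Gaussian Wishart matrix of aspect ratio two. Related results include concentration of the Frobenius norm of Gaussian pseudoinverses \citep{dokmanic2019}, lower-tail bounds for sample covariance matrices \citep{mourtada2022}, and a replica calculation of large deviations of the training loss \citep{bartolucci2026}. To our knowledge, the argument of \citet{zhu2026} is the only previous proof of \eqref{eq:main} for general entries.

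We answer the question affirmatively. The paper contains three short arguments.

First, the upper bound in \eqref{eq:main} comes from the deterministic inequality
\[
 \|G^+\|_F\le\|B^+\|_F+\frac{\|G-B\|_F}{\smin(G)\,\smin(B)},
\]
where $G$ is the design or its transpose, $\|G^+\|_F^2$ is the random part of the risk, and $\smin$ is the least singular value. The inequality belongs to the classical perturbation theory of the pseudoinverse \citep{wedin1973}. Our observation is that it should be applied with $B$ the \emph{typical matrix nearest to $G$}. By concentration of measure, $\|G-B\|_F$ is at most of order $\sqrt n\log n$, outside an event that is negligible at speed $n\log n$. Since $\smin(B)$ is of order $\sqrt n$, a fixed excess in the risk forces $\smin(G)=O(\log n)$. The standard net argument on the sphere then gives the right exponent.

Second, the lower bound needs only that two columns of $G$ nearly coincide modulo the span of the others. The two columns are independent and identically distributed, so the Cauchy--Schwarz inequality bounds the chance of this from below, as in the birthday problem. No lower bound on the density is needed. Together, the two arguments give Theorem~\ref{thm:right}:
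\[
 e^{-Cn}\,n^{-|p-n|/2}\le\PP(R_n>r_\star+\delta)\le e^{Cn\log\log n}\,n^{-|p-n|/2}.
\]

Third, and independently, we shorten the proof of the companion result on the left tail for Gaussian entries \citep[Theorem~3]{zhu2026}. Translating all eigenvalues by a small amount removes the singularity of the risk at a small cost in probability. We do not revisit the fixed-dimensional and ridge results of that paper, whose proofs are already short.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model and lists the standard facts that we use. Section~\ref{sec:right} treats the right tail, and Section~\ref{sec:left} the Gaussian left tail. Two routine lemmas are proved in Section~\ref{sec:aux}. No result of \citet{zhu2026} is used in the proofs.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\|\cdot\|_2$, $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, $B^+$ for the Moore--Penrose pseudoinverse, and $\smin(B):=\min_{\|v\|_2=1}\|Bv\|_2$. Positive constants $c,C$ may change from line to line and never depend on $n$.

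\subsection{Ridgeless regression}

The model is that of \citet{zhu2026}. We observe $y=X\beta+\varepsilon$, where $X\in\RR^{n\times p}$ has i.i.d.\ entries, $\varepsilon\sim N(0,I_n)$, $\EE\beta=0$ and $\EE\beta\beta^\top=(\alpha^2/p)I_p$. The variables $X,\beta,\varepsilon$ are independent, and $p=p_n$ satisfies $p/n\to\gamma\in(0,\infty)\setminus\{1\}$. The ridgeless estimator is $\widehat\beta=X^+y$. Its risk at an independent test point $x_0$ with $\EE x_0x_0^\top=I_p$ is
\[
 R_n:=\EE\bigl[\{x_0^\top(\widehat\beta-\beta)\}^2\mid X\bigr].
\]
The entries will always have a density, so $X$ has full rank almost surely. From $\widehat\beta-\beta=(X^+X-I_p)\beta+X^+\varepsilon$ we get
\begin{equation}\label{eq:risk}
 R_n=b_n+H_n,\qquad H_n:=\|X^+\|_F^2,\qquad
 b_n:=\alpha^2(1-n/p)_+\longrightarrow b_\gamma:=\alpha^2(1-\gamma^{-1})_+ .
\end{equation}

\subsection{Spectrum notation}

Put $N:=\max\{n,p\}$, $q:=\min\{n,p\}$ and $r:=N-q$, so that
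\[
 q/n\to\kappa:=\min\{1,\gamma\},\qquad r/n\to\rho:=|1-\gamma|>0.
\]
Let $G\in\RR^{N\times q}$ be $X$ if $p\le n$, and $X^\top$ otherwise. Let $\lambda_1\le\dots\le\lambda_q$ be the eigenvalues of $G^\top G/n$, and let $\widehat\mu_n:=q^{-1}\sum_i\delta_{\lambda_i}$. Then
\[
 H_n=\|G^+\|_F^2=\frac1n\sum_{i=1}^q\frac1{\lambda_i}\ \ge\ \frac1{\smin(G)^2}.
\]
The limiting risk is $r_\star:=b_\gamma+h$, where $h:=\kappa/\rho$.

\subsection{Distributional assumptions and standard facts}

\begin{assumption}[General entries]\label{ass:general}
The common law of the entries of $X$ has mean zero and variance one, has a density bounded by $K<\infty$, and satisfies a logarithmic Sobolev inequality.
\end{assumption}

These are conditions B.1, B.2 and B.4 of \citet{zhu2026}. We omit their condition B.3, which asks that the density be bounded below near the origin. Under Assumption~\ref{ass:general}, the following four facts are classical.

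\begin{enumerate}
\item[(F1)] \textbf{Marchenko--Pastur law} \citep[Chapter~3]{bai2010}. The measures $\widehat\mu_n$ converge weakly, in probability, to a law $\mu_{\kappa,\rho}$ with $\kappa\int u^{-1}\,d\mu_{\kappa,\rho}(u)=h$.

\item[(F2)] \textbf{Concentration} \citep[Chapter~5]{ledoux2001}. There is $c_0>0$, depending only on the log-Sobolev constant, such that every $f:\RR^{N\times q}\to\RR$ that is $1$-Lipschitz for $\|\cdot\|_F$ satisfies
\[
 \PP(|f(G)-\EE f(G)|\ge t)\le2e^{-c_0t^2},\qquad t\ge0.
\]
In particular, the entries are subgaussian.

\item[(F3)] \textbf{Operator norm} \citep[Theorem~4.4.5]{vershynin2018}. There is a constant $L_0>0$ such that $\PP(\|G\|_\op\le L_0\sqrt N)\to1$.

\item[(F4)] \textbf{Density of a sum} \citep{rogozin1987,ball1986}. If $\xi_1,\dots,\xi_q$ are independent real random variables with densities bounded by $K$, and $\|v\|_2=1$, then $\sum_jv_j\xi_j$ has a density bounded by $\sqrt2K$. This form is Theorem~1.2 of \citet{rudelson2015}.
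\end{enumerate}

We also use the volumetric covering bound: a subset of a ball of radius $R$ in $\RR^d$ contains an $\eta$-net of itself with at most $(1+2R/\eta)^d$ points.

\subsection{Gaussian Wishart ensembles}\label{sec:wishart}

Two more facts are needed for the left tail only. For $N(0,1)$ entries, the unordered eigenvalues have the density
\begin{equation}\label{eq:wishart}
 f_n(u_1,\dots,u_q)=\frac1{Z_n}\prod_{i}u_i^{(r-1)/2}e^{-nu_i/2}\prod_{i<j}|u_i-u_j|
\end{equation}
on $(0,\infty)^q$ \citep{james1964}. Moreover, $\widehat\mu_n$ satisfies a large deviation principle (LDP) at speed $n^2$ in the weak topology on probability measures on $[0,\infty)$ \citep{hiai2000}. Its rate function is
\[
 I(\mu)=\frac\kappa2\int(u-\rho\log u)\,d\mu(u)-\frac{\kappa^2}2\iint\log|u-v|\,d\mu(u)\,d\mu(v)-C_{\kappa,\rho},
\]
normalized to have minimum zero. The sublevel sets of $I$ are compact.

\section{Large deviations of the right tail}\label{sec:right}

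\subsection{The right tail of the ridgeless risk}

\begin{theorem}[Right tail]\label{thm:right}
Let Assumption~\ref{ass:general} hold, and let $p/n\to\gamma\in(0,\infty)\setminus\{1\}$. For every $\delta>0$ there is $C<\infty$ such that, for all large $n$,
\[
 e^{-Cn}\,n^{-r/2}\le\PP(R_n>r_\star+\delta)\le e^{Cn\log\log n}\,n^{-r/2},
 \qquad r=|p-n|.
\]
In particular, \eqref{eq:main} holds.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:right}}

By \eqref{eq:risk}, for all large $n$,
\[
 \{H_n>h+2\delta\}\subseteq\{R_n>r_\star+\delta\}\subseteq\{H_n>h+\delta/2\}.
\]
The theorem therefore follows from Propositions~\ref{prop:lower} and~\ref{prop:upper} below.

\subsubsection{Lower bound: two columns collide}

Like \citet{zhu2026}, we create a small singular value through a near dependence among the columns. They place one column near the span of the others, using condition B.3 and Vaaler's theorem on sections of the cube. We use instead that two columns have the same law. For square matrices of fixed size, \citet{gregoratti2020} also obtained a lower bound on the probability of near singularity from the rows being i.i.d.

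\begin{proposition}\label{prop:lower}
Let Assumption~\ref{ass:general} hold, let $q\ge2$, and put $d:=r+2$. For every $x>0$,
\[
 \PP(H_n>x)\ge\tfrac14\bigl(1+6\sqrt{dx}\bigr)^{-d}.
\]
For fixed $x$ and large $n$, the right side is at least $e^{-Cn}n^{-r/2}$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_q$ be the columns of $G$, and condition on $g_3,\dots,g_q$. Their span $V$ has codimension $d$ almost surely. The orthogonal projections $Y_1,Y_2$ of $g_1,g_2$ onto $V^\perp$ are i.i.d., with $\EE\|Y_1\|_2^2=d$. By Markov's inequality, $Y_1$ lies in the centered ball of radius $\sqrt{2d}$ in $V^\perp$ with probability at least $1/2$.

The covering bound with $\eta=x^{-1/2}/2$ splits this ball into $m\le(1+6\sqrt{dx})^d$ Borel cells $Q_1,\dots,Q_m$ of diameter at most $x^{-1/2}$. By independence and Cauchy--Schwarz,
\[
 \PP\bigl(\|Y_1-Y_2\|_2\le x^{-1/2}\bigr)
 \ge\sum_{j=1}^m\PP(Y_1\in Q_j)^2
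 \ge\frac1m\Bigl(\sum_{j=1}^m\PP(Y_1\in Q_j)\Bigr)^2\ge\frac1{4m}.
\]
The vector $Y_1-Y_2$ differs from $g_1-g_2$ by an element of $V$, so it equals $Gv$ for some $v$ with $v_1=1$ and $v_2=-1$. On the displayed event we thus have $\smin(G)^2\le1/(2x)$, and hence $H_n\ge2x$. Averaging over $g_3,\dots,g_q$ proves the first claim. The second follows from $d=r+2=O(n)$.
\end{proof}

\subsubsection{Upper bound: the nearest typical matrix}

\begin{proposition}\label{prop:upper}
Let Assumption~\ref{ass:general} hold. For every $x>h$ there is $C<\infty$ such that, for all large $n$,
\[
 \PP(H_n>x)\le e^{Cn\log\log n}\,n^{-r/2}.
\]
\end{proposition}

The main tool is a one-sided form of the perturbation bounds of \citet{wedin1973}. Its error term involves only the least singular value of each matrix, however many singular values are small. This is why no eigenvalues need to be counted.

\begin{lemma}[Comparison of pseudoinverses]\label{lem:compare}
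If $A,B\in\RR^{N\times q}$ have rank $q$, then
\[
 \|A^+\|_F\le\|B^+\|_F+\frac{\|A-B\|_F}{\smin(A)\,\smin(B)}.
\]
\end{lemma}

\begin{proof}
Since $B^+B=I_q$, we have
\[
 A^+=B^+(AA^+)+B^+(B-A)A^+ .
\]
The matrix $AA^+$ is an orthogonal projection, so the first term has Frobenius norm at most $\|B^+\|_F$. The second has Frobenius norm at most $\|B^+\|_\op\|B-A\|_F\|A^+\|_\op$, which is the stated error term.
\end{proof}

We need two routine lemmas, both proved in Section~\ref{sec:aux}. The first is the usual net argument for a tall matrix; see, for example, \citet{litvak2005}. It corresponds to the case $k=1$ of the counting estimate of \citet{zhu2026}. The second describes typical matrices and carries no rate of convergence.

\begin{lemma}[Net bound]\label{lem:net}
Under Assumption~\ref{ass:general}, for all $L>0$ and $0<\eta\le1$,
\[
 \PP\bigl(\smin(G)\le\eta L\sqrt N,\ \|G\|_\op\le L\sqrt N\bigr)\le(36KL)^N\eta^{r}.
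\]
\end{lemma}

\begin{lemma}[Typical matrices]\label{lem:typical}
Under Assumption~\ref{ass:general}, there is $a>0$ such that, for every $h'>h$, the compact set
\[
 \mathcal T_n:=\bigl\{B\in\RR^{N\times q}:\ \smin(B)\ge a\sqrt N,\ \ \|B\|_\op\le L_0\sqrt N,\ \ \|B^+\|_F^2\le h'\bigr\}
\]
satisfies $\PP(G\in\mathcal T_n)\to1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $h'\in(h,x)$, and take $n\ge3$ so large that $\PP(G\in\mathcal T_n)\ge1/2$. The distance
\[
 D:=\min_{B\in\mathcal T_n}\|G-B\|_F
\]
is a $1$-Lipschitz function of $G$. By (F2), $1/2\le\PP(D=0)\le2e^{-c_0(\EE D)^2}$, so $\EE D$ is bounded. A second use of (F2) gives, for large $n$,
\begin{equation}\label{eq:far}
 \PP\bigl(D>\sqrt N\log n\bigr)\le e^{-cn\log^2n}.
\end{equation}

Suppose now that $H_n>x$ and $D\le\sqrt N\log n$, and let $B\in\mathcal T_n$ be nearest to $G$. Lemma~\ref{lem:compare} and the triangle inequality give
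\[
 \sqrt x<\sqrt{h'}+\frac{\log n}{a\,\smin(G)},
 \qquad
 \|G\|_\op\le(L_0+\log n)\sqrt N .
\]
Hence
\begin{equation}\label{eq:forced}
 \smin(G)\le L\quad\text{and}\quad\|G\|_\op\le L\sqrt N,
 \qquad\text{where }
 L:=\max\Bigl\{\frac1{a(\sqrt x-\sqrt{h'})},\,L_0+1\Bigr\}\log n .
\end{equation}
This is the event of Lemma~\ref{lem:net} with $\eta=N^{-1/2}$. Therefore
\[
 \PP(H_n>x)\le(36KL)^N N^{-r/2}+e^{-cn\log^2n}.
\]
Since $n\le N=O(n)$, $r=O(n)$ and $L=O(\log n)$, the proposition follows.
\end{proof}

\begin{remark}[The smallest eigenvalue on the rare event]
The proof also confirms the mechanism described by \citet{zhu2026}. Fix $\theta>0$. By Lemma~\ref{lem:net} with $\eta=n^{-\theta}N^{-1/2}$, the event that \eqref{eq:forced} holds with $\smin(G)\le n^{-\theta}L$ has probability at most $e^{Cn\log\log n}n^{-r/2-\theta r}$. Both this bound and \eqref{eq:far} are negligible next to the lower bound of Theorem~\ref{thm:right}. So, conditionally on $R_n>r_\star+\delta$, we have $n^{-1-2\theta}\le\lambda_1\le C(\log n)^2/n$ with probability tending to one.
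\end{remark}

\begin{remark}[Comparison of the two proofs]
The original proof also uses (F1)--(F3), and (F4) is, up to its constant, the one-dimensional case of the projection estimate used there. Thus no stronger input has been introduced. Lemma~\ref{lem:compare} and the bound \eqref{eq:far} replace the spectral cutoff, the concentration estimate for truncated spectral statistics, the Grassmannian covering and subspace alignment, the weighted pigeonhole lemma, and the summation over three ranges of $k$. Vaaler's theorem, small-ball estimates for high-dimensional projections, and the Rudelson--Vershynin theorem on the least singular value are no longer needed.
\end{remark}

\section{Large deviations of the left tail under Gaussian entries}\label{sec:left}

\subsection{The left tail of the ridgeless risk}

For $s>0$, let $\mathcal J(s):=\inf\{I(\mu):\int u^{-1}\,d\mu(u)\le s\}$. The next statement is Theorem~3 of \citet{zhu2026}.

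\begin{theorem}[Gaussian left tail]\label{thm:left}
Let the entries of $X$ be i.i.d.\ $N(0,1)$. For every $x>b_\gamma$,
\[
 \lim_{n\to\infty}\frac1{n^2}\log\PP(R_n\le x)
 =\lim_{n\to\infty}\frac1{n^2}\log\PP(R_n<x)
 =-\mathcal J\Bigl(\frac{x-b_\gamma}\kappa\Bigr).
\]
\end{theorem}

Our upper bound is essentially their monotone approximation argument. For the lower bound, they approximate a near-optimal measure by piecewise-uniform ones and integrate \eqref{eq:wishart} over small boxes. We translate the eigenvalues instead. This change of variables is familiar from computations of the law of the smallest Wishart eigenvalue \citep{edelman1988}.

\subsection{Proof of Theorem~\ref{thm:left}}

For $\tau\ge0$, put
\[
 R_n^\tau:=b_n+\frac1n\sum_{i=1}^q\frac1{\lambda_i+\tau},
 \qquad
 \Phi_\tau(\mu):=b_\gamma+\kappa\int\frac{d\mu(u)}{u+\tau}.
\]
The claimed limit is $-J$, where $J:=\inf\{I(\mu):\Phi_0(\mu)\le x\}$.

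Fix $\tau>0$, and let $n$ be so large that $r\ge1$. Adding $\tau$ to every coordinate leaves the differences in \eqref{eq:wishart} unchanged and does not decrease the powers $u_i^{(r-1)/2}$. Hence
\[
 f_n(u_1+\tau,\dots,u_q+\tau)\ge e^{-nq\tau/2}f_n(u_1,\dots,u_q).
\]
The translation maps the configurations with $R_n^\tau<x$ into those with $R_n<x$. Since also $R_n^\tau\le R_n$,
\begin{equation}\label{eq:sandwich}
 e^{-nq\tau/2}\,\PP(R_n^\tau<x)\le\PP(R_n<x)\le\PP(R_n\le x)\le\PP(R_n^\tau\le x).
\end{equation}

The functional $\Phi_\tau$ is weakly continuous, and
\[
 |R_n^\tau-\Phi_\tau(\widehat\mu_n)|\le|b_n-b_\gamma|+|q/n-\kappa|/\tau\to0 .
\]
The LDP of Section~\ref{sec:wishart} therefore passes to $R_n^\tau$, by contraction and exponential equivalence \citep[Theorems~4.2.1 and~4.2.13]{dembo2010}. With \eqref{eq:sandwich}, this gives
\begin{align}
 \liminf_{n\to\infty}\frac1{n^2}\log\PP(R_n<x)&\ge-\frac{\kappa\tau}2-\inf_{\Phi_\tau<x}I,\label{eq:left-lower}\\
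 \limsup_{n\to\infty}\frac1{n^2}\log\PP(R_n\le x)&\le-\inf_{\Phi_\tau\le x}I.\label{eq:left-upper}
\end{align}

If $\Phi_0(\mu)\le x$, then $\Phi_\tau(\mu)<x$. So the right side of \eqref{eq:left-lower} is at least $-\kappa\tau/2-J$, and letting $\tau\downarrow0$ gives the lower bound. For the upper bound, fix $M<J$. By monotone convergence, the compact sets $\{I\le M,\ \Phi_\tau\le x\}$ decrease, as $\tau\downarrow0$, to $\{I\le M,\ \Phi_0\le x\}=\varnothing$. One of them is therefore empty, and for that $\tau$ the right side of \eqref{eq:left-upper} is at most $-M$. Letting $M\uparrow J$ finishes the proof. \qed

\section{Proofs of auxiliary estimates}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Fix an $\eta$-net $\mathcal N$ of the unit sphere of $\RR^q$ with $|\mathcal N|\le(3/\eta)^q$. On the event in the lemma, a point $v\in\mathcal N$ nearest to a unit vector attaining $\smin(G)$ satisfies
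\[
 \|Gv\|_2\le\smin(G)+\eta\|G\|_\op\le2\eta L\sqrt N .
\]
For a fixed unit vector $v$, the $N$ coordinates of $Gv$ are independent, so by (F4) the density of $Gv$ is at most $(\sqrt2K)^N$. A ball of radius $t\sqrt N$ in $\RR^N$ has volume at most
\[
 e^{N/2}\int_{\RR^N}e^{-\|z\|_2^2/(2t^2)}\,dz=(\sqrt{2\pi e}\,t)^N .
\]
Thus $\PP(\|Gv\|_2\le2\eta L\sqrt N)\le(4\sqrt{\pi e}\,KL\eta)^N\le(12KL\eta)^N$. A union bound over $\mathcal N$ gives $(3/\eta)^q(12KL\eta)^N\le(36KL)^N\eta^{r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Since $r/N$ has a positive limit, we can fix $\eta\in(0,1]$ so small that $(36KL_0)^N\eta^r\to0$. Put $a:=\eta L_0$. By (F3) and Lemma~\ref{lem:net}, with probability tending to one, both $\|G\|_\op\le L_0\sqrt N$ and $\smin(G)\ge a\sqrt N$. On this event every $\lambda_i$ is at least $a^2N/n\ge a^2$, so
\[
 \|G^+\|_F^2=\frac qn\int\frac{d\widehat\mu_n(u)}{\max\{u,a^2\}}.
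\]
The integrand is bounded, continuous and at most $1/u$. By (F1), the right side converges in probability to a constant that is at most $h$, and hence smaller than $h'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai and Silverstein(2010)]{bai2010}
Z.~Bai and J.~W. Silverstein.
\emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.

\bibitem[Ball(1986)]{ball1986}
K.~Ball. Cube slicing in $\RR^n$.
\emph{Proceedings of the American Mathematical Society}, 97:465--473, 1986.

\bibitem[Bartolucci et~al.(2026)]{bartolucci2026}
S.~Bartolucci, F.~Caccioli, F.~Caravelli, and P.~Vivo.
Large deviations for linear regressions. arXiv:2609.03111, 2026.

\bibitem[Dembo and Zeitouni(2010)]{dembo2010}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 2010.

\bibitem[Dokmani\'c and Gribonval(2019)]{dokmanic2019}
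I.~Dokmani\'c and R.~Gribonval. Concentration of the Frobenius norm of generalized matrix inverses.
\emph{SIAM Journal on Matrix Analysis and Applications}, 40:92--121, 2019.

\bibitem[Edelman(1988)]{edelman1988}
A.~Edelman. Eigenvalues and condition numbers of random matrices.
\emph{SIAM Journal on Matrix Analysis and Applications}, 9:543--560, 1988.

\bibitem[Gregoratti and Maran(2020)]{gregoratti2020}
M.~Gregoratti and D.~Maran.
Least singular value and condition number of a square random matrix with i.i.d.\ rows. arXiv:2004.06757, 2020.

\bibitem[Hastie et~al.(2022)]{hastie2022}
T.~Hastie, A.~Montanari, S.~Rosset, and R.~J. Tibshirani.
Surprises in high-dimensional ridgeless least squares interpolation.
\emph{The Annals of Statistics}, 50:949--986, 2022.

\bibitem[Hiai and Petz(2000)]{hiai2000}
F.~Hiai and D.~Petz.
\emph{The Semicircle Law, Free Random Variables and Entropy}. American Mathematical Society, 2000.

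\bibitem[James(1964)]{james1964}
A.~T. James. Distributions of matrix variates and latent roots derived from normal samples.
\emph{The Annals of Mathematical Statistics}, 35:475--501, 1964.

\bibitem[Ledoux(2001)]{ledoux2001}
M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem[Litvak et~al.(2005)]{litvak2005}
A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann.
Smallest singular value of random matrices and geometry of random polytopes.
\emph{Advances in Mathematics}, 195:491--523, 2005.

\bibitem[Mourtada(2022)]{mourtada2022}
J.~Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices.
\emph{The Annals of Statistics}, 50:2157--2178, 2022.

\bibitem[Rogozin(1987)]{rogozin1987}
B.~A. Rogozin. An estimate for the maximum of the convolution of bounded densities.
\emph{Theory of Probability and Its Applications}, 32:48--56, 1987.

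\bibitem[Rudelson and Vershynin(2015)]{rudelson2015}
M.~Rudelson and R.~Vershynin. Small ball probabilities for linear images of high-dimensional distributions.
\emph{International Mathematics Research Notices}, 2015(19):9594--9617, 2015.

\bibitem[Texier and Majumdar(2013)]{texier2013}
C.~Texier and S.~N. Majumdar. Wigner time-delay distribution in chaotic cavities and freezing transition.
\emph{Physical Review Letters}, 110:250602, 2013.

\bibitem[Vershynin(2018)]{vershynin2018}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 1st edition, 2018.

\bibitem[Wedin(1973)]{wedin1973}
P.-\AA. Wedin. Perturbation theory for pseudo-inverses. \emph{BIT}, 13:217--232, 1973.

\bibitem[Zhu and Lu(2026)]{zhu2026}
Y.~Zhu and Y.~Lu.
High-dimensional interpolators can be fragile: Heavy tails and high-dimensional large deviations. arXiv:2607.09547, 2026.

\end{thebibliography}

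\end{document}
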